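\documentclass[11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\bY{\mathbf{Y}}
\def\bW{\mathbf{W}}
\def\bA{\mathbf{A}}
\def\cX{\mathcal{X}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{A Short Proof of the Equivalence Theorem\\ for Collaborative 20 Questions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the search for a target by several players who answer membership queries through binary symmetric channels. Tsiligkaridis, Sadler and Hero showed that the best expected entropy loss per cycle is the sum of the channel capacities, whether the players are queried together or in turn, and that optimal simultaneous queries cut the posterior into equally likely cells. We give a short, self-contained proof. First, one application of Bayes' rule to the whole game shows that a policy reaches the capacity bound exactly when the responses are independent fair bits. Second, since the noise matrix is invertible, this happens exactly when the cells are equally likely. Third, slicing along one coordinate produces such cells. The proof treats both designs at once and uses no dynamic programming, no optimization of a one-step gain, and no single player theorem. Lastly, we carry the argument over to unknown error probabilities.
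\end{abstract}

\section{Introduction}\label{sec:intro}

Why does a controller gain nothing by hearing one player's answer before it questions the next? Why must its best simultaneous questions divide the posterior evenly, even when some players are far more reliable than others? Both facts are asserted by the equivalence theorem of Tsiligkaridis, Sadler and Hero \cite[Theorem 2]{TSH}. This paper derives them from a balance that holds for every query policy:
\[
\text{expected final entropy}+\text{entropy of the responses}
=\text{initial entropy}+\text{entropy of the errors}.
\]
The controller has no influence on the right side. Its only task is to make the responses as unpredictable as possible.

The entropy formulation of the game is due to Jedynak, Frazier and Sznitman \cite{JFS}. They solved the single player case by dynamic programming and obtained two optimal policies: the bisection rule of Horstein \cite{Horstein} and a non-adaptive dyadic policy. The multiplayer proof in \cite{TSH} solves a Bellman recursion on posterior densities and maximizes the resulting one-step gain over the probabilities of the query cells. It then evaluates the sequential design separately, using \cite{JFS}. Ding and Casta\~n\'on \cite{DC} extended the equivalence to general error models, again through a Bellman recursion and a concave one-step problem, whose solution they show to factor over the sensors. For the related problem of preference learning, Pallone, Frazier and Henderson \cite{PFH} replace the recursion by the chain rule for mutual information, but retain the one-step problem.

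The ideas we use are known in neighboring settings. The balance above is the usual identity for additive noise channels with feedback; see Cover and Pombra \cite{CP} and, for discrete channels, Alajaji \cite{Alajaji}. Han, Rajan, Frazier and Jedynak \cite{HRFJ} bound the entropy loss of a noiseless search by the entropy of all its answers. Independence of the outputs is a basic feature of Horstein's scheme and of posterior matching \cite{SF}. That an invertible channel matrix has a unique optimal input is textbook material \cite{Gallager}. Labeling quantile slices by binary digits is the dyadic construction of \cite{JFS}, which was used for several sensors in \cite{DC}.

\subsection{Contributions}

Our contribution is a proof of the equivalence theorem that needs only these elementary ideas. Once the whole game is treated as a single observation, there is no value function, no backward induction, and no question of measurability on a space of densities. The only entropy inequality left is that $k$ bits have entropy at most $k$, with equality only for the uniform law. The two designs differ only in the size of a batch, so one argument covers both.

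The proof also supplies two points that are left implicit in \cite{TSH}. Equal cell probabilities can be realized by unions of rectangles, and no other cell probabilities are optimal. The second point is attributed in \cite{TSH,DC} to strict concavity, which itself depends on the invertibility of the noise matrix. We use the invertibility directly.

\subsection{Outline}

Section \ref{sec:game} recalls the entropy criterion. Section \ref{sec:known} describes the two designs and states the equivalence theorem, whose entire proof is Appendix \ref{app:known}. Section \ref{sec:unknown} gives the extension to unknown error probabilities, and Section \ref{sec:conclusion} concludes.

\section{Noisy 20 Questions under the Entropy Criterion}\label{sec:game}

A target $X^*$ has prior density $p_0$ on a domain $\cX\subseteq\RR^d$ whose interior has prior probability one. We write $H(p)=-\int p\log p$ for the entropy of a density, and use the same letter for the Shannon entropy of a discrete random variable. Logarithms are to base two, and $H(p_0)$ is finite.

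A query is a region $A\subseteq\cX$. Its true answer is the indicator $I(X^*\in A)$, and the response of a player is a bit that may be wrong. The game lasts $N$ cycles, and in each cycle each of $M$ players answers one query. With $p_n$ denoting the posterior after $n$ cycles, a policy $\zeta$ is optimal if it maximizes the expected entropy loss
\[
L_N(\zeta)=H(p_0)-\EE^\zeta[H(p_N)].
\]

\section{Collaborative Players: Known Error Probability}\label{sec:known}

\subsection{Sequential and Joint Query Designs}

A \emph{batch} is a set of queries posed at the same time, and its \emph{history} is the string of responses to all earlier batches. A policy chooses each batch as a function of its history. In the \emph{sequential design}, a cycle consists of $M$ batches of size $b=1$, addressed to players $1,\dots,M$ in turn. In the \emph{joint design}, a cycle is one batch $\bA_n=(A_n^{(1)},\dots,A_n^{(M)})$ of size $b=M$, chosen when the posterior is $p_n$. Every joint policy is also a sequential policy, one that ignores the responses of the current cycle.

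\subsection{Definitions \& Assumptions}

The first assumption combines Assumptions 1 and 2 of \cite{TSH}. The second corresponds to Assumption 3 there.

\begin{assumption}[Independent Binary Symmetric Channels]\label{as:noise}
Given $X^*$ and the history of a batch, the responses to that batch are independent, and player $m$ answers incorrectly with probability $\epsilon_m\in(0,1/2)$.
\end{assumption}

\begin{assumption}[Query Regions]\label{as:regions}
Each query is a finite union of half-open rectangles $[a_1,c_1)\times\dots\times[a_d,c_d)$ contained in $\cX$.
\end{assumption}

A batch $\bA$ of $b$ queries divides $\cX$ into $2^b$ \emph{cells}, possibly empty, one for each string of true answers. The cells form the dyadic partition $\gamma(\bA)$. We call a policy \emph{equalizing} if, after every history, each cell of the next batch has posterior probability $2^{-b}$.

Let $h(\epsilon)=-\epsilon\log\epsilon-(1-\epsilon)\log(1-\epsilon)$. The sum of the players' capacities is
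\[
C=\sum_{m=1}^M\bigl(1-h(\epsilon_m)\bigr).
\]

\subsection{Equivalence Theorem}

The following is Theorem 2 of \cite{TSH}, with the optimality condition stated as both necessary and sufficient.

\begin{theorem}[Equivalence, Known Error Probabilities]\label{thm:known}
Let Assumptions \ref{as:noise} and \ref{as:regions} hold, and let $N\ge1$.
\begin{enumerate}
\item Each design has an optimal policy, and in both designs the optimal expected entropy loss is $NC$.
\item In each design, a policy is optimal if and only if it is equalizing. For the sequential design this says that every query bisects the current posterior. For the joint design it says that
\[
\int_R p_n(x)\,dx=2^{-M}\qquad\text{for all }R\in\gamma(\bA_n),\quad 0\le n<N.
\]
\end{enumerate}
\end{theorem}

Every posterior is $p_0$ times a function with finitely many values, all positive, so it may serve as a prior. The case $N=1$ therefore shows that an optimal policy has expected loss exactly $C$ in each cycle, conditionally on the earlier cycles. The case $N=M=1$ shows that the greedy sequential controller of \cite{TSH} bisects the posterior, and so it is optimal over the whole game.

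\subsubsection{Equivalence: Intuition}

Let $\bY\in\{0,1\}^{NM}$ be the \emph{transcript}, that is, the string of all responses. The balance in Section \ref{sec:intro} reads
\begin{equation}\label{eq:balance}
L_N(\zeta)=NC-\bigl(NM-H(\bY)\bigr).
\end{equation}
A policy falls short of capacity by exactly the amount that its transcript falls short of full entropy. A joint controller can already make the transcript uniform, so the sequential controller has nothing left to improve.

\subsubsection{Equivalence: One-dimensional Example}

Take $N=1$, $M=2$ and a uniform prior on $[0,1)$. The queries $[0,\frac14)\cup[\frac12,\frac34)$ and $[\frac14,\frac34)$ have the four quarters of the interval as their cells, so the loss is $C$. Suppose instead that both players are asked about $[0,\frac12)$. Each response is still a fair bit, but the two disagree with probability $\delta=\epsilon_1+\epsilon_2-2\epsilon_1\epsilon_2<1/2$. Then $H(\bY)=1+h(\delta)$, and the loss drops by $1-h(\delta)$.

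\subsection{Discussion}

\emph{Number of rectangles.} In \cite{TSH} a query has at most $J_n^{(m)}$ rectangles, where the bound is left unspecified. It cannot be arbitrary. For example, three intervals cut a line into at most seven pieces, so they cannot create eight cells of positive mass. When $\cX$ is a rectangle, our construction uses at most $2^{M-1}$ rectangles per joint query and one per sequential query. Only this construction uses Assumption \ref{as:regions} or the interior of $\cX$. Under any other restriction on the domain or the queries, the proof shows that Theorem \ref{thm:known} holds if and only if some equalizing joint policy is allowed.

\emph{Randomized policies.} Conditioning on the controller's independent random seed expresses the loss as an average of losses of deterministic policies. The optimum is therefore still $NC$, and it is attained exactly when the policy is equalizing for almost every seed.

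\emph{Varying channels.} If the $\epsilon_m$ are reset at the start of each cycle as functions of $p_n$, the theorem applies to that cycle, with prior $p_n$ and the current value of $C$.

\section{Collaborative Players: Unknown Error Probability}\label{sec:unknown}

Now let $\epsilon^*=(\epsilon_1^*,\dots,\epsilon_M^*)$ be random and unobserved. The densities $p_n$ and the loss $L_N$ refer to the pair $(X^*,\epsilon^*)$, whose components may be dependent.

\begin{theorem}[Equivalence, Unknown Error Probabilities]\label{thm:unknown}
Let $\cX$ be a bounded half-open rectangle, and let $p_0$ be a density of finite entropy on $\cX\times(0,1/2)^M$. Let Assumption \ref{as:noise} hold conditionally on $\epsilon^*$, and let Assumption \ref{as:regions} hold. In both designs,
\[
\max_\zeta L_N(\zeta)=N\sum_{m=1}^M\EE\bigl[1-h(\epsilon_m^*)\bigr],
\]
and a policy is optimal if and only if its transcript is uniform.
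\end{theorem}

Taking $N=1$ and prior $p_n$ recovers the loss per cycle given in \cite[Theorems 6 and 7]{TSH}. The proof, in Appendix \ref{app:unknown}, uses one outside result, which plays no part in Theorem \ref{thm:known}. This is the Hobby--Rice theorem \cite{HR}: for finitely many integrable real functions $\varphi_i$ on a bounded interval $[a,c)$, there is a finite union $B\subseteq[a,c)$ of half-open intervals such that $\int_B\varphi_i=\int_{[a,c)\setminus B}\varphi_i$ for every $i$.

\section{Conclusion}\label{sec:conclusion}

With binary symmetric errors, minimizing the expected posterior entropy is the same problem as maximizing the entropy of the transcript. The value of the game, the equivalence of the two designs, and the form of all optimal policies follow from deciding when the transcript is uniform. Symmetry is what makes the entropy of the errors independent of the policy. For asymmetric error models, which we have not treated, we refer to \cite{DC}.

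\appendices

\section{Proof of Theorem \ref{thm:known}}\label{app:known}

\begin{IEEEproof}
Fix either design.

1) \underline{The loss is at most $NC$, with equality exactly when the transcript is uniform.}

Fix a policy. Let $q$ be the law of the transcript $\bY$, and let $\bW\in\{0,1\}^{NM}$ mark the responses that are wrong. The target and the history of a batch determine all earlier errors. Hence, by Assumption \ref{as:noise}, the bits of $\bW$ are independent, and those of player $m$ are Bernoulli$(\epsilon_m)$. Call their joint law $w$. The likelihood of the transcript at $X^*$ has a factor $\epsilon_m$ for each wrong response of player $m$ and a factor $1-\epsilon_m$ for each correct one, so it equals $w(\bW)$. Bayes' rule gives
\begin{equation}\label{eq:bayes}
p_N(X^*)\,q(\bY)=p_0(X^*)\,w(\bW).
\end{equation}
Apply $-\EE\log$ to both sides. All terms are integrable, because $H(p_0)$ is finite and $q,w$ are positive functions on a finite set. Since $X^*$ has density $p_N$ given $\bY$, we obtain
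\[
\EE[H(p_N)]+H(\bY)=H(p_0)+N\sum_{m=1}^M h(\epsilon_m),
\]
which is (\ref{eq:balance}). The claim follows because $H(\bY)\le NM$, with equality exactly when $\bY$ is uniform.

2) \underline{The transcript is uniform exactly when the policy is equalizing.}

The transcript is uniform if and only if, given each history, the responses to the next batch are uniform. Fix a history, and let $u$ be the vector of posterior probabilities of the cells of that batch. Thus $u$ is the law of the true answers. The responses have law $Tu$, where $T$ is the Kronecker product, over the players in the batch, of the matrices
\[
\begin{pmatrix}1-\epsilon_m&\epsilon_m\\ \epsilon_m&1-\epsilon_m\end{pmatrix}.
\]
Each factor fixes the uniform vector and has determinant $1-2\epsilon_m\ne0$. So $T$ fixes the uniform vector and is invertible. Hence $Tu$ is uniform if and only if $u$ is.

3) \underline{An equalizing policy exists.}

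Let $P$ be the current posterior and $b$ the batch size. The interior of $\cX$ has probability one and is a countable union of half-open rectangles, so some finite union $K$ of them has $P(K)\ge1-2^{-b}$. Since $P$ has a density, $t\mapsto P(K\cap\{x_1<t\})$ is continuous. We can therefore cut from $K$ consecutive slices
\[
S_j=K\cap\{t_{j-1}\le x_1<t_j\},\qquad j=1,\dots,2^b-1,
\]
each of probability $2^{-b}$. The rest of $\cX$, denoted $S_0$, also has probability $2^{-b}$. Let the $i$th query be the union of those $S_j$ for which the $i$th binary digit of $j$ is $1$. No query uses $S_0$, so Assumption \ref{as:regions} holds. The cells are $S_0,\dots,S_{2^b-1}$, and making this choice after each history gives an equalizing policy.

By 1) and 2), the loss is at most $NC$ and equals $NC$ precisely for the equalizing policies. By 3), such policies exist in each design. This proves both parts.
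\end{IEEEproof}

\section{Proof of Theorem \ref{thm:unknown}}\label{app:unknown}

\begin{IEEEproof}
Equation (\ref{eq:bayes}) holds with $(X^*,\epsilon^*)$ in place of $X^*$ and with the conditional law $w(\cdot\mid\epsilon^*)$ in place of $w$. The nonnegative variable $-\log w(\bW\mid\epsilon^*)$ has finite mean $N\sum_m\EE[h(\epsilon_m^*)]$. Applying $-\EE\log$ as before gives
\[
L_N(\zeta)=N\sum_{m=1}^M\EE\bigl[1-h(\epsilon_m^*)\bigr]-\bigl(NM-H(\bY)\bigr).
\]
Since joint policies are also sequential, it remains to find a joint policy with a uniform transcript.

Condition on the history at the start of a cycle, and write $Y^{(1)},\dots,Y^{(M)}$ for the responses in that cycle. We construct its queries in order, before any of them is asked. Suppose the first $m-1$ are fixed. For $v\in\{0,1\}^{m-1}$, let $E_v$ be the event that their responses form the string $v$. Let $[a,c)$ be the first side of $\cX$. Since the coordinate $X_1^*$ has a density, the finite measure
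\[
B\mapsto\EE\bigl[(1-2\epsilon_m^*)\,I(E_v)\,I(X_1^*\in B)\bigr]
\]
on $[a,c)$ has a density $\varphi_v$. Take $B$ from the Hobby--Rice theorem applied to the functions $\varphi_v$, and let the $m$th query be $\{x\in\cX:x_1\in B\}$. This query satisfies Assumption \ref{as:regions}.

Given $X^*$, $\epsilon^*$ and the first $m-1$ responses, the mean of $2Y^{(m)}-1$ is $1-2\epsilon_m^*$ if $X_1^*\in B$, and $-(1-2\epsilon_m^*)$ otherwise. Hence, for every $v$,
\[
\EE\bigl[(2Y^{(m)}-1)\,I(E_v)\bigr]=\int_B\varphi_v-\int_{[a,c)\setminus B}\varphi_v=0.
\]
Each response is therefore a fair bit given all those before it, and the transcript is uniform.
\end{IEEEproof}

\end{document}
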